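\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Five points on $\bbP^1$ and K3 surfaces]{Five points on $\bbP^1$ and K3 surfaces without the Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kond\=o's theorem that periods of $K3$ surfaces identify the moduli space of five ordered points on $\bbP^1$ with an arithmetic ball quotient. The proof computes the degree of the period map at one point. It uses no Torelli theorem and no prior knowledge of the monodromy group.
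\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Kond\=o \cite{K}. The theorem says that the periods of the $K3$ surfaces
$$s^2+f(x,y)=1,\qquad f \text{ a binary quintic},$$
define an $S_5$-equivariant isomorphism from the moduli space $P_1^5$ of five ordered points on $\bbP^1$ onto the quotient of a 2-dimensional ball by a congruence subgroup $\Gamma'$ (Theorem \ref{Main}).

The idea is to look at a point $q$ where two pairs of points collide. Near $q$, two periods vanish like the fifth roots of local coordinates. The stabilizer in $\Gamma'$ of the limiting period point just multiplies these periods by fifth roots of unity. So the period map is a local isomorphism at $q$. Only the fifteen $S_5$-translates of $q$ can have the same image as $q$, and these are told apart by the involution which acts as $-1$ on the tangent space. Hence the degree is one.

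The proof in \cite{K} uses the global Torelli theorem and the surjectivity of the period map for $K3$ surfaces, theorems of Nikulin, Vinberg and Vorontsov, Borel's extension theorem, and the description of $\Gamma'$ and its mirrors by Yamazaki and Yoshida \cite{YY}. There is also a uniformization by periods of curves, due to Shimura \cite{S}, Terada \cite{Te} and Deligne--Mostow \cite{DM} (see also Thurston \cite{Th}). The covering argument of \cite{DM} gives the quotient by the monodromy group. That this group is $\Gamma'$ is a further theorem, which later accounts \cite{Ko}, \cite{GF} take from \cite{YY}. We use none of these results, and we recover the monodromy group in \S\ref{monodromy}. Beyond textbook material, our only input is Pham's description \cite{P} of the homology of $x^5+y^5+s^2=1$.

Several ingredients have earlier sources. The surfaces, the hermitian form, Lemma \ref{roots} and the final appeal to Zariski's main theorem are from \cite{K}. The link between these double planes and the singularity $x^5+y^5+s^2$ is studied by Laza \cite{La}. In computing the lattice at the Fermat point we follow Looijenga \cite{Lo}. The figure-eight cycles and the exponent $1/5$ are classical for the curves (\cite{DM}, \cite{Ko}). The general plan of finding the degree of a period map at a degenerate point was used by Friedman \cite{F}; see Chen--Deng \cite{CD} for a recent version. What we add is the use of the point $q$, whose period lies inside the ball, and the determination of the fiber through $q$ by symmetry.

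Throughout we put
$$\eta=e^{2\pi\sqrt{-1}/5},\quad \zeta=\eta^2,\quad \calO=\bbZ[\zeta],\quad \eps=\zeta^2+\zeta^3=\frac{\sqrt5-1}{2}.$$
Then $\eps$ is a unit of $\calO$ and $|1+\zeta|^2=\eps^2=1-\eps$. The lattices $U$ and $V$ have Gram matrices
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right)$, the root lattice $A_4$ is negative definite, and $T^*$ is the dual of a lattice $T$. On a $K3$ surface we identify $H_2$ with $H^2$.

\section{Five points on $\bbP^1$}

\subsection{The moduli space}\label{moduli}
Let $P=P_1^5$ be the quotient by $\mathrm{PGL}(2)$ of the set of $\lambda=(\lambda_1,\dots,\lambda_5)\in(\bbP^1)^5$ with no three entries equal. It is a smooth connected projective surface, the quintic del Pezzo surface (\cite{D}, Chapter 11). The group $S_5$ acts by $(g\lambda)_{g(i)}=\lambda_i$.

Let $P^0$ be the locus of distinct points. Its complement $\Delta$ is the union of ten smooth rational curves $D_{ij}=\{\lambda_i=\lambda_j\}$. The singular points of $\Delta$ are the fifteen points $D_{ij}\cap D_{kl}$ with $i,j,k,l$ distinct. We call them {\it nodes}. They form one $S_5$-orbit, and every $D_{ij}$ contains a node. Put
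$$q=D_{12}\cap D_{34},\qquad \kappa=(12)(34).$$
The stabilizer of $q$ is the centralizer of $\kappa$.

We use the coordinates $(a,b)$ given by
\begin{equation}\label{chart}
\lambda=(-a,\ 0,\ \infty,\ -1/b,\ -1).
\end{equation}
They embed $P^0$ in $\bbC^2$. They also identify
$$\Omega=\{(a,b)\in\bbC^2:\ \re a<1,\ \re b<1,\ |ab|<1\}$$
with a neighborhood of $q=(0,0)$ in which $\Delta$ is given by $ab=0$. Let $\Omega'\subset\Omega$ be the dense open set where $a,b\notin(-\infty,0]$. It is connected, because radial contraction moves each of its points, within $\Omega'$, into a product of two slit unit discs.

\subsection{Lemma}\label{elementary}
{\it
$(1)$ Every point of $\Delta$ has an $S_5$-translate $(0,b)\in\Omega$ with $\re b\geq0$.

$(2)$ The differential of $\kappa$ at $q$ is $-1$.
}

\begin{proof}
(1) We may assume $\lambda_1=\lambda_2$. Move this double point to infinity and number the other points so that $|\lambda_4-\lambda_3|\le|\lambda_4-\lambda_5|\le|\lambda_5-\lambda_3|$. Then $b=(\lambda_4-\lambda_3)/(\lambda_5-\lambda_3)$ satisfies $|b|\le|b-1|\le1$, so $0\le\re b\le1/2$.

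(2) Put $\mu=(1-b)/(1-a)$. The map $t\mapsto\mu(t+a)/(1+bt)$ brings $\kappa\lambda$ to the form \eqref{chart} and gives $\kappa(a,b)=(-\mu a,-b/\mu)$.
\end{proof}

\section{K3 surfaces associated to binary quintics}

\subsection{K3 surfaces}\label{K3}
Let $\calM$ be the connected manifold of binary quintics $f(x,y)$ with five distinct roots $x/y=\lambda_i$, together with a numbering of the roots. Let $X_f$ be the minimal resolution of the double plane
$$s^2=x_0\bigl(x_0^5-f(x_1,x_2)\bigr).$$
The branch curve consists of a smooth quintic and a line meeting it transversally. So the $X_f$ form a smooth family of $K3$ surfaces over $\calM$.

Let $E_0$ be the curve over the line $x_0=0$ and let $E_1,\dots,E_5$ be the exceptional curves. Their union $E$ is a tree of smooth rational curves, and
$$W_f=X_f\setminus E=\{(x,y,s)\in\bbC^3:\ s^2+f(x,y)=1\}.$$
The holomorphic 2-form $\omega_f=dx\wedge dy/s$ and the automorphism $\sigma(x,y,s)=(\eta x,\eta y,s)$ of $X_f$ satisfy $\sigma^*\omega_f=\zeta\omega_f$. We write $\tau$ for the involution $s\mapsto-s$.

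\subsection{Sixteen curves}\label{curves}
Over the line $x/y=\lambda_i$ lie two smooth rational curves $F_i$ and $G_i$, given by $s=1$ and $s=-1$. Each of the sixteen curves $E_0,E_i,F_i,G_i$ is preserved by $\sigma$.

Their classes span a lattice of rank at least 10. Indeed, for $1\le i\neq j\le5$ we have $\la F_i,E_i\ra=\la F_i,F_j\ra=1$ and $\la F_i,E_j\ra=0$. So the five classes $2F_i+E_i$ are orthogonal to the disjoint $(-2)$-curves $E_1,\dots,E_5$. Their Gram matrix has $-6$ on the diagonal and $4$ elsewhere, and is nonsingular.

\section{The transcendental lattice}

\subsection{The Fermat quintic}\label{Fermat}
Our base point in $\calM$ is $f_0=x^5+y^5$, with $\lambda_k=e^{(2k-1)\pi\sqrt{-1}/5}$. Put $L=H^2(X_{f_0},\bbZ)$ and $\rho=\sigma^*$. Let $S\subset L$ be spanned by the sixteen curves, and let $T=S^\perp$.

A loop $c$ on the affine curve $f(x,y)=1$ defines a 2-cycle
\begin{equation}\label{suspension}
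\Sigma c=\{(rx,ry,s):\ (x,y)\in c,\ -1\le s\le1,\ r=(1-s^2)^{1/5}\}
\end{equation}
on $W_f$. For $f=f_0$, let $u$ multiply $x$ by $\eta$ and let $v$ multiply $y$ by $\eta$. Let $I$ be the real arc $x^5+y^5=1$, $x,y\geq0$. Then $c_0=(1-u)(1-v)I$ is a loop. Put $\delta=\Sigma c_0$ and $\Phi(t)=1+t+t^2+t^3+t^4$. The following is the case of exponents $(5,5,2)$ in \cite{P}, written in the notation of \cite{Lo}, \S2.

\subsection{Theorem (Pham)}\label{Pham}
{\it
The group $N=H_2(W_{f_0},\bbZ)$ is a free module over $\bbZ[u,v]/(\Phi(u),\Phi(v))$ with basis $\delta$. For $g$ in the group generated by $u,v,\tau$, the intersection number $\la\delta,g\delta\ra$ is the coefficient of $g$ in
$$-(1-u)(1-v)(1-\tau)\bigl(1-(uv\tau)^{-1}\bigr).$$
}

Explicitly, the only non-zero numbers $\la\delta,u^iv^j\delta\ra$ are
\begin{equation}\label{numbers}
\la\delta,\delta\ra=-2,\quad \la\delta,u^{\pm1}\delta\ra=\la\delta,v^{\pm1}\delta\ra=1,\quad \la\delta,(uv)^{\pm1}\delta\ra=-1.
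\end{equation}

\subsection{Lemma}\label{basis}
{\it
With $\zeta$ acting as $\rho$, the lattice $T$ is a free $\calO$-module with basis $d_k=(1-\rho)u^k\delta$, $k=1,2,3$.
}

\begin{proof}
The exact sequence $0=H^1(E)\to H^2_c(W_{f_0})\to L\to H^2(E)$ identifies $N$ with the orthogonal complement of $E_0,\dots,E_5$. Since $\rho$ is trivial on $S$, we get $(1-\rho)N\subset T\subset N$. On $N$ we have $\rho=(uv)^{-1}$, so
$$N/(1-\rho)N\simeq\bbZ[u]/(\Phi(u))\simeq\bbZ^4.$$
Thus $(1-\rho)N$ is primitive in $N$ and has rank 12. The rank of $T$ is at most 12 by \ref{curves}. Hence $T=(1-\rho)N$.

So $T$ is a torsion-free $\calO$-module of rank 3, generated by the $u^kd_1$ with $k\geq0$. By the Cayley--Hamilton theorem for $u$, the first three of these generate it.
\end{proof}

\subsection{The hermitian form}
As in \cite{K}, 6.1, define a hermitian form on $T$, linear in the first variable, by
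$$h(m,n)=|1-\zeta|^{-2}\sum_{i=0}^4\zeta^i\la m,\rho^in\ra.$$
Since $\Phi(\rho)=0$ on $T$, the bilinear form is recovered from it by
\begin{equation}\label{trace}
\la m,n\ra=\tfrac15\operatorname{Tr}_{\bbQ(\zeta)/\bbQ}\bigl(|1-\zeta|^2h(m,n)\bigr).
\end{equation}

\subsection{Lemma}\label{diagonal}
{\it
The vectors $e_1=d_1/\eps$ and $e_2=d_3/\eps$ belong to an $\calO$-basis $e_0,e_1,e_2$ of $T$ in which $h=\operatorname{diag}(\eps,-1,-1)$. Moreover $\la e_1,e_1\ra=\la e_2,e_2\ra=-2$ and
$$T^*=(1-\zeta)^{-1}T,\qquad T\simeq U\oplus V\oplus A_4\oplus A_4.$$
}

\begin{proof}
We have $h(d_j,d_k)=\sum_i\zeta^i\la\delta,u^{k-j}(uv)^{-i}\delta\ra$. By \eqref{numbers},
$$h(d_k,d_k)=-2-\zeta-\bar\zeta=-\eps^2,\quad h(d_k,d_{k+1})=1+\zeta,\quad h(d_1,d_3)=0.$$
So $e_1,e_2$ are $h$-orthogonal of norm $-1$. The vector
$$e_0=\eps d_2+(1+\bar\zeta)e_1+(1+\zeta)e_2$$
is $h$-orthogonal to both and has norm $2\eps^2-\eps^4=\eps$. This gives the basis.

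In particular $h$ is unimodular. The different of $\calO$ is $(1-\zeta)^3$ and $(5)=(1-\zeta)^4$, so \eqref{trace} gives $T^*=(1-\zeta)^{-1}T$.

Again by \eqref{trace}, the numbers $\la e_k,\rho^ie_k\ra$ for $i=0,1,2$ are $-2,1,0$ if $k=1,2$, and $0,-1,1$ if $k=0$. So for $k=1,2$ the vectors $\rho^ie_k$ $(0\le i\le3)$ are a standard basis of $A_4$, and
$$e_0,\quad-\rho e_0,\quad(\rho^2+\rho^4)e_0,\quad(\rho^2+\rho-1)e_0$$
is a $\bbZ$-basis of $\calO e_0$ with the Gram matrix of $U\oplus V$.
\end{proof}

In these bases $\rho$ is given by the formulas which define it in \cite{K}, 5.8. Thus our pair $(T,\rho)$ is the one used there.

\section{Uniformization by the ball}

\subsection{The ball and the arithmetic groups}\label{ball}
Let $T_\zeta\subset T\otimes\bbC$ be the $\zeta$-eigenspace of $\rho$, and put
$$\calB=\{[z]\in\bbP(T_\zeta):\la z,\bar z\ra>0\},\qquad \calH=\bigcup_{r\in T,\ \la r,r\ra=-2}r^\perp\cap\calB,$$
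$$\Gamma=\{\gamma\in O(T):\gamma\rho=\rho\gamma\},\qquad \Gamma'=\{\gamma\in\Gamma:\gamma=1\text{ on }T^*/T\}.$$
By \eqref{trace} and Lemma \ref{diagonal}, $\Gamma$ is the unitary group of $(T,h)$, and $\Gamma'$ is the subgroup of matrices congruent to $1$ modulo $1-\zeta$.

The vectors $\xi_k=\sum_i\zeta^{-i}\rho^ie_k$ satisfy
$$\la\xi_j,\bar\xi_k\ra=5\la\xi_j,e_k\ra=5|1-\zeta|^2h(e_j,e_k).$$
They form a basis of $T_\zeta$, in which $\Gamma$ acts by the same matrices as in the basis $e_k$. Write $z=\sum z_k\xi_k$ and $w_k=z_k/z_0$. Then
$$\calB=\{|w_1|^2+|w_2|^2<\eps\},$$
and $z_k$ is a non-zero constant times $\la z,e_k\ra$. In particular the two axes $w_1=0$ and $w_2=0$ lie in $\calH$.

The conjugate of $h$ under $\sqrt5\mapsto-\sqrt5$ is definite, so $\Gamma$ is discrete in $U(1,2)$. Hence $Y=\calB/\Gamma'$ is a connected normal complex surface, locally the quotient of $\calB$ by a finite stabilizer (\cite{C}). Let $o\in Y$ be the image of the center $w_1=w_2=0$.

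\subsection{Lemma}\label{center}
{\it
The surface $Y$ is smooth at $o$, with local coordinates $w_1^5,w_2^5$.
}

\begin{proof}
Let $\gamma\in\Gamma'$ fix the center. It preserves $\calO e_0$ and $\calO e_1\oplus\calO e_2$, so each column of its matrix satisfies $\sum_j\gamma_{jk}\bar\gamma_{jk}=1$. The same equation holds for all Galois conjugates. By Kronecker's theorem every non-zero entry is therefore a root of unity, and there is just one in each column. As $\gamma\equiv1$ modulo $1-\zeta$, the matrix is diagonal and its diagonal entries are powers of $\zeta$. Conversely all such matrices lie in $\Gamma'$. So the stabilizer acts by multiplying $w_1$ and $w_2$ by arbitrary, independent fifth roots of unity.
\end{proof}

\subsection{The period map}\label{period}
A {\it marking} of $f\in\calM$ is an isometry $\alpha:L\to H^2(X_f,\bbZ)$ with $\alpha\rho=\sigma^*\alpha$ which takes the class of each of the sixteen curves to the class with the same name. Markings exist, by parallel transport from $f_0$.

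Two markings differ by an isometry $\gamma$ of $L$ which commutes with $\rho$ and is trivial on $S$. Since $L$ is unimodular, every $m\in T^*$ is the orthogonal projection of some $l\in L$, and then $\gamma m-m=\gamma l-l\in T$. So $\gamma|_T\in\Gamma'$. Hence the vector $\alpha^{-1}\omega_f\in T_\zeta$ defines a point of $Y$ independent of $\alpha$. A linear substitution in $x,y$ does not change this point. We obtain the holomorphic {\it period map}
$$p:P^0\to Y$$
of \cite{K}, 6.8. (There $\alpha$ may also be composed with $\tau^*$, which only changes the sign of $\alpha^{-1}\omega_f$.)

Let $g\in S_5$. A marking of $f_0$ with its roots suitably renumbered is an isometry $\gamma_g$ of $L$ which commutes with $\rho$ and permutes the indices of $E_i,F_i,G_i$ by $g$. By the preceding paragraph $g\mapsto\gamma_g|_T$ is a well-defined homomorphism $S_5\to\Gamma/\Gamma'$. Thus $S_5$ acts on $Y$, preserving $\calH/\Gamma'$. If $\alpha$ is a marking over $\lambda$, then $\alpha\gamma_g^{-1}$ is one over $g\lambda$. So $p$ is equivariant.

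\subsection{Lemma}\label{roots}
{\it
The image $p(P^0)$ does not meet $\calH/\Gamma'$.
}

\begin{proof}
Suppose that a $(-2)$-vector $r\in T$ is orthogonal to $\alpha^{-1}\omega_f$. By the Lefschetz $(1,1)$ theorem and Riemann--Roch, one of $\pm\alpha(r)$ is effective. The sum of its five translates under $\sigma$ is then non-zero, whereas $\Phi(\rho)r=0$.
\end{proof}

\subsection{Period integrals}
The quintic $f_{a,b}=(x+ay)xy(bx+y)(x+y)$ has the roots \eqref{chart}. Taking the principal branch of the power of each factor, put
\begin{align*}
J(a,b)&=\int_0^1\bigl(t(1-t)(1-at)(1-abt)\bigr)^{-2/5}dt,\\
K(a,b)&=\int_0^1\bigl(t(t+a)(1+t)(1+bt)\bigr)^{-2/5}dt.
\end{align*}
Then $J$ is holomorphic on $\Omega$ with $J(0,0)>0$, and $K$ is holomorphic on $\Omega'$.

\subsection{Lemma}\label{integrals}
{\it
There are non-zero constants $C_1,C_2,C_3$ such that, for every $(a,b)\in\Omega'$ and a suitable marking $\alpha$ of $f=f_{a,b}$, the vector $z=\alpha^{-1}\omega_f$ satisfies
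$$\la z,d_1\ra=C_1\,a^{1/5}J(a,b),\qquad \la z,d_3\ra=C_3\,b^{1/5}J(b,a),$$
$$\la z,d_2\ra=C_2\bigl(K(a,b)+K(b,a)\bigr).$$
}

\begin{proof}
The function $t=x/y$ makes the curve $f(x,y)=1$ an unramified cover of $\bbP^1\setminus\{\lambda_1,\dots,\lambda_5\}$, with $y=f(t,1)^{-1/5}$. On the cycle \eqref{suspension},
$$\omega_f=\frac{r\,dr}{s}\wedge(x\,dy-y\,dx)=\frac25(1-s^2)^{-3/5}ds\wedge f(t,1)^{-2/5}dt.$$
So $\int_{\Sigma c}\omega_f$ is a fixed non-zero multiple of $\int_cf(t,1)^{-2/5}dt$.

The image of $c_0$ in the $t$-line goes around the sector $-2\pi/5\le\arg t\le0$ in one direction and around the sector $0\le\arg t\le2\pi/5$ in the other. Each sector contains one root of $f_0$. Hence the image of $u^kc_0$ is homotopic to a figure eight around the arc of the unit circle from $\lambda_k$ to $\lambda_{k+1}$. The form $f(t,1)^{-2/5}dt$ has exponent $-2/5$ at every root. Shrinking a figure eight onto its arc therefore shows that the integral over it is $\pm(1-\zeta)$ times the integral of some branch over the arc.

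A linear substitution takes $f_0$ to some $f_{a_0,b_0}$, and so provides a marking of the latter. It takes the unit circle to the real line. By the cyclic order of the roots, $0<a_0,b_0<1$. Now transport the marking, and note that $\la z,d_k\ra=(1-\bar\zeta)\la z,u^k\delta\ra$. For real $(a,b)$ near $(a_0,b_0)$ we find that $\la z,d_1\ra,\la z,d_2\ra,\la z,d_3\ra$ are non-zero constants times the integrals of
$$|t(t+a)(1+t)(1+bt)|^{-2/5}\,|dt|$$
over $[-a,0]$, $[0,\infty]$, $[-\infty,-1/b]$.

The substitution $t\mapsto-at$ turns the first integral into $a^{1/5}J(a,b)$. The substitution $t\mapsto1/t$ interchanges $a$ and $b$ in the displayed density, and this gives the other two formulas. Both sides of each formula are holomorphic, so the formulas persist when the marking is transported along any path in $\Omega'$.
\end{proof}

\subsection{Proposition}\label{extension}
{\it
The period map extends to an $S_5$-equivariant holomorphic map $\tilde p:P\to Y$ with the following properties.

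$(1)$ $\tilde p^{-1}(\calH/\Gamma')=\Delta$.

$(2)$ $\tilde p(q)=o$, and $\tilde p$ is a local isomorphism at $q$, hence at every node.
}

\begin{proof}
Let $(a,b)\in\Omega'$ tend to a point $(0,b^*)\in\Omega$ with $\re b^*\geq0$, and let $z$ be as in Lemma \ref{integrals}. Then $\la z,d_1\ra\to0$ and $\la z,d_3\ra$ converges. The integrands of $K(a,b)$ and $K(b,a)$ converge uniformly on $[\theta,1]$ for each $\theta>0$. Their integrals over $[0,\theta]$ are uniformly $O(\theta^{1/5})$, because
$$|t(t+a)|^{-2/5}\le t^{-4/5}+|t+\re a|^{-4/5},$$
and likewise for $b$. So $\la z,d_2\ra$ converges too. These three pairings are linear coordinates on $T_\zeta$, so $z$ tends to a vector $z^*$ orthogonal to $e_1$. Moreover
$$\la z,\bar z\ra=\int_{X_f}\omega_f\wedge\bar\omega_f\ \geq\ \int_{|x|,|y|\le1}\frac{d\mathrm{vol}}{|1-f_{a,b}(x,y)|}$$
stays above a positive constant. Hence $[z^*]$ is a point of $\calB$, and it lies in $\calH$.

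Since $\Omega'$ is dense in $\Omega$ and $p$ is continuous on $P^0$, the map $p$ has a limit at $(0,b^*)$, lying in $\calH/\Gamma'$. By Lemma \ref{elementary} (1) and equivariance, the same holds at every point of $\Delta$. So $p$ has a continuous equivariant extension $\tilde p$. It is holomorphic by Riemann's extension theorem, applied after embedding $Y$ locally in some $\bbC^n$. Together with Lemma \ref{roots} this proves (1).

If $b^*=0$, then $z^*$ is orthogonal to $e_2$ as well. So $\tilde p(q)=o$ and $z_0^*\neq0$. By Lemma \ref{integrals}, the ratios $w_1^5/a$ and $w_2^5/b$ tend to finite non-zero limits as $(a,b)\to q$ in $\Omega'$. In the coordinates of Lemma \ref{center}, the Jacobian matrix of $\tilde p$ at $q$ is therefore diagonal and invertible.
\end{proof}

\subsection{Main theorem}\label{Main}
{\it
The extended period map is an $S_5$-equivariant isomorphism
$$\tilde p:P_1^5\to\calB/\Gamma'.$$
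It takes $\Delta$ onto $\calH/\Gamma'$, and $S_5$ acts on the target through an isomorphism $S_5\simeq\Gamma/\{\pm1\}\Gamma'$.
}

\begin{proof}
{\it Step $1$. The fibers are finite.} An infinite fiber would contain a compact curve. By Proposition \ref{extension} (1), each fiber lies either in $P^0$ or in $\Delta$. But $P^0\subset\bbC^2$ contains no compact curve, and no $D_{ij}$ is contracted, since $\tilde p$ is injective near each node.

\smallskip
{\it Step $2$. The fiber over $o$ consists of nodes.} Let $\tilde p(\lambda)=o$. Near $\lambda$, the pull-backs of $w_1^5$ and $w_2^5$ vanish along curves through $\lambda$. Both curves lie in $\Delta$, by Proposition \ref{extension} (1). If $\Delta$ were smooth at $\lambda$, both would coincide with $\Delta$ near $\lambda$, and the fiber would be infinite.

\smallskip
{\it Step $3$. The fiber over $o$ is $\{q\}$.} By Lemma \ref{elementary} (2) and Proposition \ref{extension} (2), $\kappa$ fixes $o$ and acts as $-1$ on the tangent space there. Every non-trivial normal subgroup of $S_5$ contains $\kappa$, so $S_5$ acts faithfully on $Y$.

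Suppose that a node $gq$ maps to $o$. Then $g$ fixes $o$. Since $-1$ is central, the commutator $g\kappa g^{-1}\kappa^{-1}$ acts trivially on the tangent space at $o$. An automorphism of finite order is linear in suitable coordinates at a smooth fixed point. So the commutator acts trivially near $o$, and hence on $Y$. By faithfulness $g$ commutes with $\kappa$, that is, $gq=q$.

\smallskip
{\it Step $4$. Conclusion.} As $P$ is compact, Step 1 shows that $\tilde p$ is a finite map. A finite holomorphic map between connected normal complex spaces of the same dimension is a surjective branched covering, and it is an isomorphism if its degree is one (Zariski's main theorem; see \cite{GR}, Chapters 7--9). Choose a neighborhood of $q$ on which $\tilde p$ is injective. By Step 3 and compactness, it contains the whole fiber over every point close enough to $o$. So the degree is one and $\tilde p$ is an isomorphism. The assertion on $\Delta$ follows from Proposition \ref{extension} (1).

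Finally, reduction modulo $1-\zeta$ embeds $\Gamma/\Gamma'$ in $O(3,\bbF_5)$, which has order 240. Since $-1\notin\Gamma'$, the group $\Gamma/\{\pm1\}\Gamma'$ has order at most 120. The faithful action of $S_5$ on $Y$ factors through this group, so $S_5$ maps isomorphically onto it.
\end{proof}

\section{The monodromy group of Shimura, Terada and Deligne--Mostow}\label{monodromy}

The integrals in Lemma \ref{integrals} are the hypergeometric integrals of \cite{DM} with weights $(\frac25,\frac25,\frac25,\frac25,\frac25)$. The splitting of $\omega_f$ in the proof of that lemma reflects the description of $X_f$ in \cite{K}, \S7, as birational to a quotient of a product of two curves. The main theorem thus gives back, in projective form, the determination of the monodromy group in \cite{YY}.

\subsection{Corollary}
{\it
The projective monodromy group of these integrals on $P^0$ is the image $G$ of $\Gamma'$ in $\operatorname{Aut}(\calB)$. It is cocompact.
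}

\begin{proof}
Parallel transport takes markings to markings, so the monodromy group lies in $G$. Remove from $\calB$ the set $\calH$ and the fixed points of the non-trivial elements of $G$. These form a proper closed analytic subset, so what remains is connected. By Theorem \ref{Main} it is a Galois covering, with group $G$, of an open subset of $P^0$, and the branches of the period map are the local sections of this covering. Hence every element of $G$ is the monodromy of a loop. The quotient $\calB/G\simeq P$ is compact.
\end{proof}

\end{document}
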